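# NONLINEAR DIFFUSION FROM A REVERSIBLE AUTOMATON: TYPICAL BEHAVIOR AND THE SIZE OF THE EXCEPTIONAL SET

Claude

*Autonomous unpublished manuscript*

**Abstract**

A nonlinear diffusion equation is derived for an interacting lattice gas whose dynamics is deterministic, local, translation invariant and symmetric under time reversal, with finitely many states per site. The result holds in every dimension $d$ and at fixed density. The rule contains no noise and does not change with the macroscopic length $L$. For every arrangement of the particles, the equation holds outside a set of microstates of measure $e^{-cL^d}$, and velocity reversal shows that the order $L^d$ cannot be improved. Local equilibrium is proved by classifying the stationary states that can arise. The increase of Boltzmann's entropy along individual trajectories follows.

> *"Any one who considers arithmetical methods of producing random digits is, of course, in a state of sin."*
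>
> J. von Neumann (1951)

## Introduction

Boltzmann's account of irreversibility predicts that an autonomous, time-asymmetric equation holds for nearly every microstate of a macrostate. Lebowitz [1] presents this account and supports it with two rigorous examples. One is the periodic Lorentz gas [2], whose particles do not interact. The other is the hard sphere gas at vanishing density [3]. This paper supplies an example with interaction, at fixed density, and with a nonlinear diffusive law.

Much has been proved since [1]. Deng, Hani and Ma [4] extended Lanford's theorem to long times and reached the fluid equations, still at vanishing density. Lefevere [5] proved Fick's law for independent particles among random scatterers in high dimension. Hard rods and certain automata can be solved exactly [6], thanks to their integrability. Bricmont and Kupiainen [7] obtained linear diffusion for weakly coupled chaotic maps.

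The closest result is that of Canestrari, Liverani and Olla [8], who derived the linear heat equation for a harmonic chain in a deterministic chaotic field. Their theorem concerns the ensemble average. The field is not reversible, and it is speeded up by a power of the system size. Nonlinear equations at fixed density are well understood when the dynamics contains noise [9].

Lattice gas automata have long been used to imitate diffusion [10], sometimes with a second automaton in place of the random number generator [11]. The support for this practice consists of simulations and of calculations that treat the generated digits as independent. Approach to equilibrium has been proved for linear automata, where no conserved density is transported [12]. To my knowledge, no nonlinear diffusion equation has previously been proved for a deterministic reversible system with finitely many states per site.

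In the model below, collisions are controlled by symbols that stream freely through the gas. A space-time cube of side $n$ contains $n^{d+1}$ collisions but is crossed by only $O(n^d)$ symbols. The collisions are therefore far from independent, and the usual estimates for stochastic dynamics are unavailable. Theorem 2 and Lemma 2 replace them.

Several tools are borrowed. Entropy balance in a large region goes back to Holley [13], and the use of the entropy inequality to [9]. The $H^{-1}$ argument follows Funaki and Spohn [14]. Subtracting the linear response to the noise is standard for stochastic equations [15]. Causality is used along both families of light rays, as in the study of dual-unitary circuits [16].

## A Reversible Lattice Gas

Fix $d\ge1$ and $K\ge2$. Each site $x\in\mathbb Z^d$ is a cell with $2d$ *ports*, one for each unit vector $e$. The port $(x,e)$ holds $\eta(x,e)\in\{0,1\}$ particles, and a central compartment holds $i(x)\in\{0,\dots,K\}$ particles. The state of a cell is $s=(\eta,i)$, and its particle number is
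$$N(s)=i+\sum_e\eta(e)\in\{0,\dots,m\},\qquad m=2d+K .$$
The level sets of $N$ are called *shells*. Let $G$ be the group of all permutations of the cell states that preserve $N$. Fix $\gamma\in G$ acting as a single cycle on each shell.

Each site also carries two *symbols* $a(x),b(x)$ from the alphabet $A=G\times\{0,1,2\}$. Together these form the *bath*. For $a=(g,\sigma)$ and $b=(g',\sigma')$ put
$$\pi(a,b)=g\,\gamma^{\epsilon(\sigma,\sigma')}\,g'^{-1},\tag{1}$$
where $\epsilon(1,2)=1$, $\epsilon(2,1)=-1$, and $\epsilon=0$ otherwise. Then $\pi(b,a)=\pi(a,b)^{-1}$. If one argument is fixed and the other is uniform on $A$, then $\pi(a,b)$ is uniform on $G$.

A microstate is $X=(s,a,b)$. One time step is $U=\mathsf F\mathsf C$, where:

- The collision $\mathsf C$ replaces each $s(x)$ by $\pi(a(x),b(x))s(x)$.
- The flight $\mathsf F$ exchanges the contents of the facing ports $(x,e)$ and $(x+e,-e)$. Call this exchange $\mathsf E$. The flight also moves every $a$ by $2e_1$ and every $b$ by $-2e_1$.

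Let $\iota$ interchange $a$ and $b$. Then $\iota\mathsf C\iota=\mathsf C^{-1}$ and $\iota\mathsf F\iota=\mathsf F^{-1}$. Hence $R=\mathsf F\iota$ satisfies
$$R^2=1,\qquad RUR=U^{-1}.\tag{2}$$
This is velocity reversal: it turns every moving object around in mid-flight. Write $X_t=U^tX=(s_t,a_t,b_t)$ and $N_t(x)=N(s_t(x))$.

Let $P$ make all symbols independent and uniform. For $p\in[0,1]$, let $\nu_p$ be the product measure on gas configurations with $\eta(x,e)$ Bernoulli$(p)$ and with $i(x)$ distributed as $w_p(i)\propto p^i(1-p)^{K-i}$. It is uniform on each shell, so $\nu_p\otimes P$ is invariant under $U$ and $R$.

The density of $\nu_p$ is $\rho=2dp+\sum_i i\,w_p(i)$. This is smooth on $[0,1]$, with derivative at least $2d$. Its inverse $p=\Phi(\rho)$ is therefore smooth on $[0,m]$, with $\Phi'\ge c_0>0$. The function $\Phi$ is not linear. For $K=2$, for instance,
$$\rho=2dp+\frac{p+p^2}{1-p+p^2}.$$
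For a local function $F$ of the microstate, let $\bar F(\rho)$ be its mean under $\nu_{\Phi(\rho)}\otimes P$. This is a smooth function of $\rho$.

## The Macroscopic Law

The macroscopic equation is
$$\partial_\tau\rho=\Delta\Phi(\rho),\qquad \rho(0,\cdot)=\rho_0:\mathbb R^d\to[0,m].\tag{3}$$
I use the following classical facts about this uniformly parabolic equation [17]. For measurable $\rho_0$ there is a unique weak solution with values in $[0,m]$. It is continuous in time in $L^1_{\rm loc}$ and smooth for $\tau>0$. If $\rho_0$ is smooth with bounded derivatives, so is $\rho$ on every $[0,T]\times\mathbb R^d$.

Put $\langle J,N\rangle_L=L^{-d}\sum_xJ(x/L)N(x)$. Gas configurations $s^L$ *have profile* $\rho_0$ if $\langle J,N\rangle_L\to\int J\rho_0$ for all $J\in C_c(\mathbb R^d)$. Here $L$ may tend to infinity along any sequence.

**Theorem 1.** *Let the initial gas configurations $s^L$ be any with profile $\rho_0$. For all $T,\varepsilon>0$ and $J\in C_c(\mathbb R^d)$ there is $c>0$ such that, for large $L$,*
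$$P\Big\{\max_{|t|\le TL^2}\Big|\langle J,N_t\rangle_L-\int J(y)\,\rho(|t|/L^2,y)\,dy\Big|>\varepsilon\Big\}\le e^{-cL^d}.\tag{4}$$
*Local equilibrium holds in the same sense. Let $F$ be local, let $F_t(x)$ be its translate to $x$ evaluated at $X_t$, and let $J\in C_c((0,\infty)\times\mathbb R^d)$. Then a bound of the same form holds for*
$$P\Big\{\Big|L^{-d-2}\sum_{t,x}J(t/L^2,x/L)F_t(x)-\iint J\,\bar F(\rho)\Big|>\varepsilon\Big\}.\tag{5}$$

Nothing is assumed about the gas beyond its profile. The appearance of $|t|$ in (4) reflects (2).

The proof rests on the fact that symbols move faster than particles. The collision at $(t,x)$ uses $a_0(x-2te_1)$ and $b_0(x+2te_1)$. For $t\ge0$, the state $s_t(x)$ entering it is determined by $s_0$ and the collisions at points $(t',x')$ with $t'<t$ and $|x_1'-x_1|\le t-t'$. Consequently:

**(C)** *$s_t(x)$ depends on $a_0(z)$ only for $z_1>x_1-2t$, and on $b_0(z)$ only for $z_1<x_1+2t$.*

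This suggests a definition. A probability measure on microstates is *causal* if the following two conditions hold for every $k$.

- The symbols $a(z)$ with $z_1\le k$ are independent and uniform. They are also independent of all other symbols together with the $s(x)$, $x_1\ge k$.
- The symbols $b(z)$ with $z_1\ge k$ are independent and uniform. They are also independent of all other symbols together with the $s(x)$, $x_1\le k$.

The gas may still be correlated with symbols that have passed through it. The next theorem excludes such correlations in a stationary state.

**Theorem 2.** *Every causal measure that is invariant under translations and under $U$ is a mixture of the measures $\nu_p\otimes P$.*

I prove Theorem 2 first, then Theorem 1, and then draw the consequences for the second law.

## Incoming and Outgoing Correlations

Let $\mu$ be as in Theorem 2. The proof has three steps.

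*Step 1. The bath outside a slab is independent of the contents of the slab.*

Let $W_k=(r_k,l_k,o_k,a_k,b_k)$ be the variables of the layer $x_1=k$ just after the collision. Here $r_k$ and $l_k$ are the ports $e_1$ and $-e_1$, and $o_k$ is the rest of the gas state. Each is a stationary field on $\mathbb Z^{d-1}$.

Let $h$ denote entropy per site of such fields, or ordinary entropy if $d=1$. Put $h(Y|Y')=h(Y,Y')-h(Y')$. Conditioning on infinitely many layers means the decreasing limit. The chain rule and monotonicity hold, and $h$ is unchanged by invertible local recodings.

For every box $\Lambda$, subadditivity gives $h(Y|Y')\le|\Lambda|^{-1}H(Y_\Lambda|Y'_\Lambda)$. So if $h(Y|Y')$ equals the logarithm of the alphabet size of $Y$, then $Y$ is uniform and independent of $Y'$.

We first note a symmetry:
$$h(l_0\mid W_{<0},a_0,b_0)=h(r_0\mid W_{<0},a_0,b_0)=:h_-.\tag{6}$$
To see this, let $\varpi\in G$ swap the ports $\pm e_1$. By (1), for each $a\in A$ there is a bijection $b\mapsto\tilde b$ of $A$ with $\pi(a,\tilde b)=\varpi\,\pi(a,b)$. By causality, the $b$'s of layer $0$ are uniform and independent of $W_{<0}$, of $a_0$, and of the gas entering layer $0$. Replacing each $b$ there by $\tilde b$ therefore preserves the joint law. It interchanges $l_0$ and $r_0$, and it only recodes $(a_0,b_0)$. This proves (6). The same argument with $a$ in place of $b$ gives the identity with $W_{>0}$; call the common value $h_+$.

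Now consider the slab $1\le x_1\le n$. During the flight it loses and gains the variables
$$O_+=(r_n,a_{n-1},a_n),\qquad O_-=(l_1,b_1,b_2),$$
$$I_+=(l_{n+1},b_{n+1},b_{n+2}),\qquad I_-=(r_0,a_{-1},a_0).$$
The remaining variables $Y_n$ of the slab are only rearranged. Collisions are bijections in each cell, and $\mu$ is stationary. Hence
$$h(I_+,I_-\mid Y_n)=h(O_+,O_-\mid Y_n).\tag{7}$$

The left side is at least $h(I_+|W_{\le n})+h(I_-|W_{\ge1})$. By causality, $b_{n+1}$ and $b_{n+2}$ are uniform and independent of $W_{\le n}$, and $b_{n+2}$ is independent of $W_{\le n+1}$. Therefore
$$h(I_+|W_{\le n})\ge2\log|A|+h(l_{n+1}\mid W_{\le n},a_{n+1},b_{n+1})=2\log|A|+h_-.$$
With the mirror estimate, the left side of (7) is at least $4\log|A|+h_-+h_+$.

The right side is at most $h(O_+|Y_n)+h(O_-|Y_n)$. Let $V$ consist of $W_{\le0}$ with $r_0,a_{-1},a_0$ removed. By translation invariance, the chain rule and (6),
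$$\limsup_{n\to\infty} h(O_+|Y_n)\le h(a_{-1},a_0\mid V)+h_-.$$
Likewise $\limsup_n h(O_-|Y_n)\le2\log|A|+h_+$. Comparing the two sides of (7) gives
$$h(a_{-1},a_0\mid V)=2\log|A|.$$

Since $V$ contains $W_{\le-2}$, translation invariance shows that $a_{k+1}$ is uniform and independent of $W_{\le k}$ for every $k$. By causality, $b_{k+1}$ is uniform and independent of $(W_{\le k},a_{k+1})$. By induction, the whole bath to the right of layer $k$ is independent of everything in the layers $\le k$. The mirror statement holds as well. Together they prove Step 1.

*Step 2. The conditional law of the gas is a continuous function of the bath.*

Let $\Lambda$ be a finite subset of the slab $\Sigma_k=\{|x_1|\le k\}$. Let $\beta$ denote the symbols in $\Sigma_k$. By Step 1, the law of $s_\Lambda$ given the bath equals its law given $\beta$.

Go back $n>2k$ steps. Then $s_\Lambda$ is a function of finitely many symbols and of the gas at time $-n$ in a finite part of $\Sigma_{k+n}$. At that time the symbols $\beta$ lie outside $\Sigma_{k+n}$. By Step 1, they are independent of the gas in $\Sigma_{k+n}$ together with all other symbols. Integrating out these other variables shows that the law of $s_\Lambda$ given $\beta$ depends on only finitely many of the symbols $\beta$.

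The bath has law $P$, which has full support. The conditional laws therefore define a weakly continuous family $\mu_{a,b}$, for *every* bath $(a,b)$. Its restriction to a slab depends only on the symbols in that slab. By stationarity, one time step carries $\mu_{a,b}$ to the member of the family indexed by the shifted bath. This holds almost surely, and hence for every bath by continuity.

*Step 3. Identification of the family.*

Call the symbol $({\rm id},0)$ *blank*. Let $\nu$ be $\mu_{a,b}$ for the blank bath. Its collisions are trivial, so $\mathsf E\nu=\nu$.

Next take the bath that is blank except for $a(x)=({\rm id},1)$ and $b(x)=({\rm id},2)$. In its entire history the only nontrivial collision is $\gamma$, at site $x$ and time $0$. Let $\mu_t$ be the member of the family indexed by this bath at time $t$. Since $\mathsf E^2=1$, for $n\ge1$ we have
$$\mu_{-2n}=\mu_0,\qquad \mu_{2n}=\gamma_x\mu_0 .$$
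As $n\to\infty$ the two marked symbols recede, so both sequences converge to $\nu$. Hence $\gamma_x\nu=\nu$.

Since $\gamma$ is transitive on shells, $s(x)$ is uniform on its shell given the other cells. Thus $\nu$ is invariant under $G$ acting in any single cell.

In particular we may transpose two ports of one cell. Conjugating by $\mathsf E$, we may also transpose two ports that face one cell. These transpositions generate all finite permutations of the ports of even cells, and likewise of odd cells. By de Finetti's theorem there are random parameters $p_0,p_1$ such that, given these and all the $i(x)$, the ports are independent Bernoulli$(p_j)$ variables, where $j$ is the parity of the cell. The parameters are unaffected by finite changes of the configuration.

Let $w$ be the law of $i(x)$ given $p_0,p_1$ and the other central compartments, with $x$ of parity $j$. Moving one particle between a port of $x$ and its central compartment gives
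$$p_j\,w(i)=(1-p_j)\,w(i+1),\qquad 0\le i<K .$$
So $w=w_{p_j}$, including when $p_j$ is $0$ or $1$. Using instead a port that faces $x$ gives $w=w_{p_{1-j}}$. Hence $p_0=p_1$, and $\nu$ is a mixture of the $\nu_p$.

Finally let $(a,b)$ have finitely many non-blank symbols. For large $n$ they all lie outside $\Sigma_{k+n}$ at time $-n$, so the gas in that slab then has law $\nu$. Every collision and every flight preserves $\nu$. Thus $\mu_{a,b}=\nu$ on $\Sigma_k$, for every $k$. Such baths are dense, so $\mu=\nu\otimes P$. ∎

## Local Equilibrium

We turn to Theorem 1. By (2) it suffices to treat $t\ge0$, because $R$ preserves $P$ and moves each particle by at most one site.

Suppose the exponential bound fails. Then along a subsequence the bad event has probability at least $e^{-\delta L^d}$, with $\delta=\delta_L\to0$. This event involves finitely many symbols. Let $Q$ be $P$ conditioned on it. The relative entropy of $Q$ with respect to $P$ is at most $\delta L^d$, so
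$$\mathbb E_QY\le\delta L^d+\log\mathbb E_Pe^Y\tag{8}$$
for bounded $Y$. We shall show that the deviations in (4) and (5) tend to zero in $Q$-probability, which is a contradiction. Constants $C,c$ may depend on $d,K,T$ and on the fixed functions under discussion, but not on $L$ or on the smoothing length $\ell$ introduced below.

Let $\chi(y)=\exp(-\sqrt{1+|y|^2})$, evaluated on the lattice at $y=x/L$. Define
$${\rm Av}\,f=L^{-d-2}\sum_{0\le t<TL^2}\ \sum_x\chi^2\,\mathbb E_Qf_t(x).$$

On the lattice put $\Delta f(x)=\sum_e(f(x+e)-f(x))$. Let $q_n$ be the kernel of $(1+\kappa\Delta)^n$. The constant $\kappa\le1/4d$ depends only on $d$ and is fixed below. The Gaussian estimates of [18] give, for $n\ge1$,
$$q_n(x)\le Cn^{-d/2},\qquad|q_n(x+e)-q_n(x)|\le Cn^{-(d+1)/2}e^{-|x|/\sqrt n}.\tag{9}$$
For an integer $\ell\ge1$ write $f^\ell=q_{\ell^2}*f$.

**Lemma 1.** *For every local $F$,*
$$\lim_{\ell\to\infty}\limsup_{L\to\infty}{\rm Av}\,|F^\ell-\bar F(N^\ell)|=0 .$$

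*Proof.* Average the law of $X_t$ seen from $x$, using the weights in ${\rm Av}$, and normalize. Every weak limit point $\mu$ is invariant under translations and under $U$. We check that it is causal.

Order the initial $a$'s lexicographically, with larger $z_1$ coming first. Let $H(z)\ge0$ be $\log|A|$ minus the entropy under $Q$ of $a_0(z)$, given $b_0$ and the earlier $a$'s. By the chain rule, $\sum_zH(z)\le\delta L^d$.

Fix a finite set $B\subset\{z_1\le0\}$. Let $Y$ be a finite collection of the variables from which causality, with $k=0$, requires $a_B$ to be independent. Seen from $(t,x)$, property (C) makes $Y$ a function of $b_0$ and of the $a_0(z)$ with $z_1>x_1-2t$. Therefore
$$|B|\log|A|-H(a_B|Y)\le\sum_{z\in B}H(x+z-2te_1).$$

The weights $\chi^2$ sum to at most $CL$ along the path of any one symbol. So the average of the right side is at most $C|B|\delta/L$. Conditional entropy is concave in the joint law and continuous, so $H(a_B|Y)=|B|\log|A|$ under $\mu$. The same argument applies to $b$.

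By Theorem 2, $\mu$ is a mixture of product measures. Under each of these, $F^\ell$ and $N^\ell$ have variance at most $C\sum_xq_{\ell^2}(x)^2\le C\ell^{-d}$. The lemma follows because $\bar F$ is Lipschitz. ∎

## The Fluctuating Current

Let $\varphi(n)$ be the fraction of states in the shell $N=n$ that have a given port occupied. Write the occupation of the port $(x,e)$ just after the collision as $\varphi(N_t(x))+\xi_t(x,e)$. Then $|\xi|\le1$, and
$$N_{t+1}-N_t=\Delta\varphi(N_t)+\mathcal D\xi_t,\qquad \mathcal D\xi(x)=\sum_e\big[\xi(x+e,-e)-\xi(x,e)\big].\tag{10}$$
Since $\nu_p$ is uniform on shells, the equilibrium mean of $\varphi(N)$ is $\Phi(\rho)$.

By (1) and (C), $\xi_t(x,e)$ has mean zero when *either* of the two symbols in its collision is averaged, with everything else fixed. The next lemma uses both.

**Lemma 2.** *Fix $e$. Let $f(t,x)$, $t\ge0$, be non-random and finitely supported, with $|f|\le1$. Suppose $f$ vanishes unless $x_1$ lies in a given set of $r$ consecutive integers. Then for $|\lambda|\le(4r\sqrt{|A|})^{-1}$,*
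$$\mathbb E_P\exp\Big(\lambda\sum_{t,x}f(t,x)\,\xi_t(x,e)\Big)\le\exp\Big(2|A|\lambda^2\sum f^2\Big).\tag{11}$$

*Proof.* Write the sum as $S=\sum_zD_z$, where $D_z$ collects the terms on the path of the symbol $a_0(z)$. Let $D_z^\alpha$ be its value when that symbol is replaced by $\alpha\in A$. By (C), this replacement does not change the states entering the collisions on that path. Put $V=\sum_{z,\alpha}(D^\alpha_z)^2$.

Reveal $b_0$, and then the $a$'s in order of decreasing $z_1$. The $D_z$ are martingale differences, and the $D_z^\alpha$ are predictable. Hoeffding's lemma gives $\mathbb E_Pe^{2\lambda S-2\lambda^2V}\le1$. By Cauchy–Schwarz,
$$\mathbb E_Pe^{\lambda S}\le\big(\mathbb E_Pe^{2\lambda^2V}\big)^{1/2}.\tag{12}$$

Split the pairs $(z,\alpha)$ into $2r|A|$ classes according to $\alpha$ and to $z_1$ modulo $2r$. If a $b$ symbol crosses two distinct $a$ paths of one class, the crossings differ by at least $r$ in $x_1$. So each $b$ symbol takes part in at most one collision that contributes to a given class.

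Let $f_z^2\le r$ be the sum of $f^2$ along path $z$. Fix real numbers $\zeta_z$. Now reveal $a_0$ first, and then the $b$'s in order of increasing first coordinate. The individual collision terms of $\sum_{\rm class}\zeta_zD_z^\alpha$ are martingale differences, so
$$\mathbb E_P\exp\Big(\sqrt{2\theta}\sum_{\rm class}\zeta_zD_z^\alpha\Big)\le\exp\Big(\theta\sum_{\rm class}\zeta_z^2f_z^2\Big).$$
Average over independent standard Gaussian $\zeta_z$. For $2\theta r\le\frac12$ this gives
$$\mathbb E_P\exp\Big(\theta\sum_{\rm class}(D_z^\alpha)^2\Big)\le\prod_{\rm class}(1-2\theta f_z^2)^{-1/2}\le\exp\Big(2\theta\sum_{\rm class}f_z^2\Big).$$

Take $\theta=4r|A|\lambda^2$ and apply Hölder's inequality over the classes. This yields $\mathbb E_Pe^{2\lambda^2V}\le\exp(4|A|\lambda^2\sum f^2)$. With (12), it proves (11). ∎

Define the linear response to the fluctuating current by
$$Z_0=0,\qquad Z_{t+1}=(1+\kappa\Delta)Z_t+(\mathcal D\xi_t)^\ell.\tag{13}$$

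**Lemma 3.** *For $L\ge\ell$ and $\delta\le1$, we have ${\rm Av}\,|Z|\le C(\ell^{-d/2}+\sqrt\delta)$.*

*Proof.* Solving (13) gives
$$Z_t(x)=\sum_{n=0}^{t-1}\sum_{y,e}\big[q_{n+\ell^2}(x-y-e)-q_{n+\ell^2}(x-y)\big]\,\xi_{t-1-n}(y,e).$$
Split this sum according to $e$ and to the conditions
$$r^2\le n+\ell^2<4r^2,\qquad x-y\in r\big(k+[0,1)^d\big),$$
where $r=2^j\ell\le CL$ and $k\in\mathbb Z^d$. By (9), each piece equals $Cr^{-d-1}e^{-|k|/2}S(t,x)$. Here $S(t,x)$ is a sum as in Lemma 2, supported in a box of side $r$ and duration $3r^2$.

Fix $e,r,k$. Round the time interval up to a multiple of $3r^2$, and tile space by cubes of side $r\lceil L/r\rceil$. Within a cube, group the points $(t,x)$ into families by fixing $x_1$, the residue of $t$ modulo $3r^2$, and the residues of $x_2,\dots,x_d$ modulo $r$.

A family has $\mathcal N\ge c(L/r)^{d+1}$ members. Their boxes are disjoint and lie in one slab of width $r$. Apply (11) to each of the $2^{\mathcal N}$ signed sums $\sum\pm S$, and then use (8). For $0<\lambda\le c/r$ we obtain
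$$\frac1{\mathcal N}\sum_{\rm family}\mathbb E_Q|S|\le\frac{\log2+C\delta r^{d+1}/L}{\lambda}+C\lambda r^{d+2}.$$

Put $\omega_r=r^{-d/2}+(\delta r/L)^{1/2}$, which is bounded. Take $\lambda$ to be a small constant times $\omega_r/r$. The right side is then at most $Cr^{d+1}\omega_r$.

The weight $\chi^2$ varies by a bounded factor on each cube, so ${\rm Av}|S|\le Cr^{d+1}\omega_r$. Summing over $e$, $k$ and the dyadic values of $r$ proves the lemma. ∎

## Macroscopic Stability

We now compare the smoothed density with a solution of (3).

**Lemma 4.** *Let $\bar\rho$ solve (3) with smooth data $\bar\rho_0$ having bounded derivatives. Put $\bar\rho_t(x)=\bar\rho(t/L^2,x/L)$. Then*
$$\limsup_{\ell\to\infty}\limsup_{L\to\infty}{\rm Av}\,(N^\ell-\bar\rho)^2\le C\int\chi^2(\rho_0-\bar\rho_0)^2,\tag{14}$$
*with $C$ independent of $\bar\rho_0$.*

*Proof.* Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $\ell^2(\mathbb Z^d)$. Put
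$$\|g\|_1^2=L^{-2}\|g\|^2+\|\nabla g\|^2,\qquad(f,f')_{-1}=\big(f,(L^{-2}-\Delta)^{-1}f'\big).$$
The norms $\|\cdot\|_1$ and $\|\cdot\|_{-1}$ are dual. On the lattice, $|\nabla\chi|\le C\chi/L$ and $|\Delta\chi|\le C\chi/L^2$.

We need two estimates for bounded $v$ and $f$. Summation by parts gives
$$\|\chi\Delta f\|_{-1}\le C\|\chi\nabla f\|\le C_0\|\chi f\|,\tag{15}$$
with $C_0$ depending only on $d$. Fix $\kappa=\min(1/4d,\,1/6C_0^2)$.

Next let $g=(L^{-2}-\Delta)^{-1}(\chi v)$, so that $\|g\|_1=\|\chi v\|_{-1}$. Then $(\chi v,\chi\Delta f)_{-1}=(\Delta(\chi g),f)$, and
$$\Delta(\chi g)=\chi\,(L^{-2}g-\chi v)+g\,\Delta\chi+\sum_e\nabla_e\chi\,\nabla_eg .$$
Therefore
$$(\chi v,\chi\Delta f)_{-1}\le-(\chi v,\chi f)+CL^{-1}\|\chi v\|_{-1}\|\chi f\|.\tag{16}$$

Now set
$$u=N^\ell-\bar\rho,\qquad \psi=\varphi(N)^\ell-\Phi(\bar\rho),\qquad \mathcal R=\varphi(N)^\ell-\Phi(N^\ell),\qquad v=u-Z .$$
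By (10), (13) and Taylor's formula,
$$v_{t+1}-v_t=\Delta f_t+O(L^{-3}),\qquad f=\psi-\kappa Z .$$

The functions $u,\psi,\mathcal R$ are uniformly bounded, and $\psi=\Phi(N^\ell)-\Phi(\bar\rho)+\mathcal R$. Since $\Phi'\ge c_0$, we have pointwise
$$-vf=-u\psi+Z(\psi+\kappa u)-\kappa Z^2\le-c_0u^2-\kappa Z^2+C(|\mathcal R|+|Z|),$$
$$|f|\le C|u|+|\mathcal R|+\kappa|Z|.$$
Also $|\nabla\psi|\le C/\ell+O(L^{-1})$ by (9). By (15) and the choice of $\kappa$,
$$3\|\chi\Delta\psi\|_{-1}^2+3\kappa^2\|\chi\Delta Z\|_{-1}^2\le C\|\chi\nabla\psi\|^2+\tfrac\kappa2\|\chi Z\|^2 .$$
The Taylor remainder, multiplied by $\chi$, has $\|\cdot\|_{-1}$ norm $O(L^{d/2-2})$.

Let $\mathcal H_t=\|\chi v_t\|_{-1}^2$. Expand $\mathcal H_{t+1}$, use (16), and absorb its last term by Young's inequality. The terms in $\|\chi Z\|^2$ then have a negative total coefficient and can be dropped. What remains is
$$\mathcal H_{t+1}\le(1+CL^{-2})\,\mathcal H_t-c_0\|\chi u_t\|^2+C\sum_x\chi^2\big(|\mathcal R_t|+|Z_t|+\ell^{-2}\big)+O(L^{d-2}).$$
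Only the $O$ term depends on $\bar\rho$. Gronwall's inequality gives
$${\rm Av}\,u^2\le C\big(L^{-d-2}\mathcal H_0+{\rm Av}|\mathcal R|+{\rm Av}|Z|+\ell^{-2}\big)+O(L^{-2}).$$
The last three terms in the bracket vanish in the iterated limit, by Lemmas 1 and 3.

It remains to bound $\mathcal H_0=\|\chi u_0\|_{-1}^2$, which we do in Fourier space. Wave numbers larger than $n/L$ contribute at most $Cn^{-2}$ to $L^{-d-2}\mathcal H_0$. For the others, the rescaled transform of $\chi u_0$ converges boundedly to that of $\chi(\rho_0-\bar\rho_0)$, because $s^L$ has profile $\rho_0$. Letting $n\to\infty$ gives
$$\limsup_{L} L^{-d-2}\mathcal H_0\le\int\chi^2(\rho_0-\bar\rho_0)^2 .\qquad∎$$

*Proof of Theorem 1.* Choose smooth data $\bar\rho_0^{\,j}$, with values in $[0,m]$ and bounded derivatives, converging to $\rho_0$ in $L^2(\chi^2dy)$. By (14) and the triangle inequality, the solutions $\bar\rho^{\,j}$ are Cauchy in $L^2(\chi^2d\tau\,dy)$. Their limit is a weak solution of (3), hence equals $\rho$.

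In the sum in (5), make the following replacements in turn.

1. Replace $F$ by $F^\ell$, using the uniform continuity of $J$.
2. Replace $F^\ell$ by $\bar F(N^\ell)$, using Lemma 1.
3. Replace $\bar F(N^\ell)$ by $\bar F(\bar\rho^{\,j})$, using Lemma 4.
4. Replace the resulting Riemann sum by $\iint J\bar F(\rho)$.

The errors vanish in $Q$-mean when $L\to\infty$, then $\ell\to\infty$, then $j\to\infty$. This settles (5). The same error bounds hold simultaneously for all sums stopped at a time $t\le TL^2$.

For (4) we may take $J$ smooth, since $N$ is bounded. By (10),
$$\langle J,N_t\rangle_L=\langle J,N_0\rangle_L+L^{-d-2}\sum_{t'<t}\sum_x(\Delta J)(x/L)\,\varphi(N_{t'}(x))+\mathcal M_t+o(1),$$
where
$$\mathcal M_t=L^{-d}\sum_{t'<t}\sum_{x,e}\Big[J\Big(\frac{x+e}L\Big)-J\Big(\frac xL\Big)\Big]\xi_{t'}(x,e).$$

Apply Lemma 2 with $r=CL$ and with $\lambda$ a small multiple of $1/L$. For each $\varepsilon'>0$ this gives
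$$P\{\max_t|\mathcal M_t|>\varepsilon'\}\le CL^2e^{-c(\varepsilon')L^d}.$$
Since $Q\le e^{\delta L^d}P$, the $Q$-probability also tends to zero.

By the replacements above, the middle term approaches $\int_0^{t/L^2}\!\int\Delta J\,\Phi(\rho)$ in $Q$-probability, uniformly in $t$. The weak form of (3) now shows that the deviation in (4) tends to zero in $Q$-probability. This is the required contradiction. ∎

## Boltzmann's Entropy

Theorem 1 is uniform in the gas configuration, in the following sense. Given $\rho_0,T,\varepsilon,J$, there are $c>0$, a tolerance, and finitely many test functions such that (4) holds for all large $L$ and every configuration that matches $\rho_0$ within that tolerance on those functions. Otherwise a diagonal choice would produce a sequence with profile $\rho_0$ that contradicts the theorem.

This lets us pass to a finite isolated system. Run the automaton on a torus of side $L^3$, where $U$ is a permutation of a finite set. Fix $k$, let $L$ be a multiple of $k$, and divide the torus into cubes of side $L/k$. The macrostate $M(X)$ lists the particle numbers of these cubes. Let $\Gamma_M$ be the set of microstates with macrostate $M$, and put $S_B(M)=\log|\Gamma_M|$.

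Let $\rho_0$ have period one in each coordinate and values in $(0,m)$, and let it be constant on the cubes of side $1/k$. Let $M_0$ be the corresponding macrostate, with counts rounded to integers. Write $s_{eq}(\rho)$ for the entropy per cell of $\nu_{\Phi(\rho)}$. Put
$$\mathcal S_k(\tau)=2\log|A|+k^{-d}\sum_{B}s_{eq}\big(\rho_B(\tau)\big).$$
The sum runs over the $k^d$ cubes $B$ of one period, and $\rho_B$ is the average of $\rho$ over $B$.

**Corollary.** *For all $T,\varepsilon>0$ there is $c>0$ such that, for large $L$, all but a fraction $e^{-cL^d}$ of the microstates $X\in\Gamma_{M_0}$ satisfy*
$$\big|L^{-3d}S_B(M(U^tX))-\mathcal S_k(|t|/L^2)\big|\le\varepsilon\qquad\text{for all }|t|\le TL^2 .$$

*Proof.* Under the uniform measure on $\Gamma_{M_0}$, the bath is uniform and independent of the gas. In each cube the gas has a law $\nu_p$ conditioned on its particle number. Choose $p$ so that this number is the mean. By the local limit theorem, the conditioning event has probability at least $cL^{-d/2}$. Hoeffding's inequality then shows that the gas matches $\rho_0$ near any given cube, on finitely many test functions, outside probability $e^{-cL^d}$.

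Up to time $TL^2$, a cube is influenced only by sites within distance $O(L^2)$. It therefore evolves as on $\mathbb Z^d$. Apply the uniform version of (4), approximating the indicator of the cube by continuous functions. A union bound over the polynomially many cubes shows that all counts follow (3).

Finally, the logarithm of the number of gas configurations with $n$ particles in $v$ cells is $v\,s_{eq}(n/v)+o(v)$, uniformly in $n$. ∎

Keep $\rho_0$ fixed and refine the cubes. Then $\mathcal S_k$ converges, uniformly on $[0,T]$, to
$$\mathcal S(\tau)=2\log|A|+\int_{[0,1]^d}s_{eq}(\rho(\tau,y))\,dy .$$
Since $s_{eq}'=\log\big((1-\Phi)/\Phi\big)$, for $\tau>0$ we have
$$\frac{d\mathcal S}{d\tau}=\int_{[0,1]^d}\frac{|\nabla\Phi(\rho)|^2}{\Phi(\rho)\,(1-\Phi(\rho))}\,dy.$$
This is positive whenever $\rho$ is not constant. It is the second law for individual trajectories of a finite reversible system.

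## The Size of the Exceptional Set

Loschmidt's reversal shows that the exponent in (4) has the right order.

**Proposition.** *There are configurations $s^L$ having a profile, and $T,\varepsilon,J$, for which the probability in (4) is at least $e^{-CL^d}$ for all large $L$.*

*Proof.* Let $\rho_0$ equal one constant in the unit cube and a different constant $\rho_*$ outside it, both in $(0,m)$. Let $P_0$ be the product measure with local parameter $\Phi(\rho_0(x/L))$ and a uniform bath. Let $P_*=\nu_{\Phi(\rho_*)}\otimes P$. Then $P_0\le e^{CL^d}P_*$.

Put $t=L^2$, and fix a metric for weak convergence of profiles. Let $B_L$ be the set of microstates whose profiles at times $0$ and $t$ are within $\varepsilon_L$ of $\rho_0$ and $\rho(1)$ respectively. By the law of large numbers and Theorem 1, $P_0(B_L)\ge\frac12$ for large $L$ if $\varepsilon_L\to0$ slowly enough. By invariance,
$$P_*(RU^tB_L)=P_*(B_L)\ge\tfrac12e^{-CL^d}.$$

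By Fubini's theorem there is a gas configuration $s^L$ for which the baths with $(s^L,a,b)\in RU^tB_L$ have probability at least $\frac12e^{-CL^d}$. These configurations have profile $\rho(1)$, so (3) predicts the continuous profile $\rho(2)$ at time $t$. By (2), they return instead to the discontinuous profile $\rho_0$. A fixed $J$ and $\varepsilon$ distinguish the two. ∎

## Remarks

a) The direction of time enters only through the independence of gas and bath at $t=0$. For $t>0$ the gas is correlated with outgoing symbols, and $R$ turns these into incoming ones. If the bath is replaced by a fresh one at the moment of reversal, Theorem 1 applies again and the profile continues to spread. The echo is thus carried by correlations between gas and bath.

b) The model was designed for the proof and is not Hamiltonian. The symbols act on the gas but are not altered by it, so the bath has conservation laws of its own. The gradient form of (10) is what makes the diffusion coefficient $\Phi'$ explicit.

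c) The choice $L^3$ for the side of the torus is only a convenience, but the argument does need a side much larger than $L^2$, so that no symbol returns during the observation. I have not proved (3) on a torus of side $L$, where each symbol would cross the gas of order $L$ times.
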